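# The Discrete Meson Spectrum of Large-N Lattice QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gap and Bethe-Salpeter equations for a gauge-invariant bilocal field are used to prove that four-dimensional lattice QCD at $N=\infty$ has a discrete meson spectrum at all energies. The proof holds for $g^2N>96$ and every positive quark mass. At sufficiently strong coupling it extends to the chiral limit. The number of mesons grows at most exponentially with energy, and for almost all parameters the growth is exponential.

## 1 Introduction

Most of what is believed about mesons at large $N$ rests on one statement: their two-point functions have no singularities except isolated poles, and the tower of mesons is infinite [1, 2]. Does this follow from the Lagrangian? Counting powers of $N$ removes the multi-meson cuts, but it does not exclude a continuum of states of one quark, one anti-quark and glue. In two dimensions 't Hooft answered the question by solving the model [3]. In four dimensions confinement is normally assumed. The argument for an exponential (Hagedorn) density of states needs a further assumption about perturbation theory [4].

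Keaton [5] studied large-$N$ mesons with the bilocal effective action of Ref. [6]. He obtained a gap equation, a Bethe-Salpeter equation with gauge-independent masses, and its pion solution. Assuming nearly equal $\rho$ and $a_1$ wavefunctions, he also obtained the Schnitzer-Weinberg sum rule [7]. His equations are formal, and they leave the nature of the spectrum above the pion undecided.

More is known on the lattice. Formal strong-coupling expansions give the condensate and the lightest masses [8], and chiral symmetry breaking has been proved at infinite coupling [9]. For heavy quarks at strong coupling, isolated mesons have been constructed below the two-meson threshold [10]. At $N=\infty$, low levels have been simulated [11] and, in two and three dimensions, rigorously bounded from above [12]. A continuum string solution has also been proposed [13]. I know of no earlier proof that the whole four-dimensional meson spectrum is discrete.

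This paper gives such a proof for $SU(N)$ with the Wilson action and staggered quarks. Let $\beta=1/(g^2N)$, and let $\mu$ be twice the quark mass in lattice units. Let $T_p$ be the $N=\infty$ transfer matrix of flavor non-singlet mesons with spatial momentum $p$, defined in Section 2. Let $\mathcal N(E)$ count its eigenvalues of modulus at least $e^{-E}$, with multiplicity.

**Theorem.** *Let $0<\beta<1/96$ and $\mu>0$, and fix any $p$.*

1. *$T_p$ is compact. Every meson two-point function is meromorphic in the entire complex energy plane, with simple poles.*
2. *$\mathcal N(E)\le Ce^{cE}$, where $c$ is an absolute constant.*
3. *There is a $\beta_1>0$ such that for $\beta<\beta_1$ the constant $C$ is uniform in $p$ and in $0<\mu\le1$. As $\mu\to0$ the two-point functions then have meromorphic limits, and the pion becomes massless.*
4. *For almost every $\beta$, and then for almost every $\mu$, one has $\limsup_{E\to\infty}E^{-1}\log\mathcal N(E)>0$.*

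Several tools are borrowed. Loop equations and their linearization go back to Refs. [14], and open lines are treated rigorously in Ref. [15]. Uniqueness at strong coupling was studied in Refs. [16], and the factorization estimate is that of Ref. [17]. Fredholm analysis of Bethe-Salpeter equations is familiar from constructive field theory [18]. The new step is a rule for choosing the link to be varied, together with a norm adapted to that rule. It reduces the Bethe-Salpeter equation exactly to a finite matrix equation below any given energy.

The vacuum is treated first. Parts 1 and 2 are proved in Section 4, part 3 in Section 5, and part 4 in Section 6, which also gives the $\rho$-$a_1$ sum rule for the full tower. The appendix justifies the large-$N$ limit and positivity.

## 2 The Bilocal Field

Take the box $\Lambda=\{-\ell+1,\dots,\ell\}^4$ with free boundary conditions and time coordinate $x_0$. For the step $e$ from $x$ to $x+\hat\nu$, put
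$$V_e=i(-1)^{x_0+\dots+x_{\nu-1}}U_e,\qquad V_{\bar e}=V_e^\dagger ,$$
where $U_e\in SU(N)$ and a bar reverses a path. Around a plaquette, $V_P=-U_P$. With a fixed number $n_f\ge2$ of staggered fields, the weight is
$$\exp\Big(-2N\beta\sum_P{\rm Re\,tr}\,V_P-\sum_a\bar\chi^a(\mu+iA)\chi^a\Big).\tag{1}$$
Here $A_{xy}=V_e$ if $e$ leads from $x$ to $y$, and $A_{xy}=0$ otherwise. Thus $A$ is Hermitian and $\|A\|\le8$. We send $N,\ell\to\infty$ with $\ell^4/N\to0$, and write $\varphi(X)$ for the limit in probability of $N^{-1}{\rm tr}\,X$.

Backtracks are always erased from paths. The length of a path $w$ is $|w|$, the ordered product along it is $V_w$, and a site counts as a path of length zero. The bilocal field for $w:x\to y$ is
$$O(w)=N^{-1/2}\bar\chi^1_xV_w\chi^2_y .$$
It is gauge invariant, so no gauge parameter will appear.

Let $S=(\mu+iA)^{-1}$. For a closed path $l$ and a second path $u:x'\to y'$, define
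$$W(l)=\varphi(V_l),\qquad G(w)=\varphi(V_wS_{yx}),\qquad D(w,u)=\varphi(V_wS_{yx'}V_uS_{y'x}).\tag{2}$$
Up to a sign, $D$ is the meson two-point function.

For complex $\mu\notin i[-8,8]$, polynomials approximate $(\mu+it)^{-1}$ on $[-8,8]$ with an error exponentially small in the degree. Therefore $G$ and $D$ exist once $W$ does, share its symmetries, and are holomorphic in $\mu$. The same approximation gives
$$\|S_{xy}\|\le Ce^{-\gamma|x-y|},\qquad\gamma>0,\tag{3}$$
for every gauge field, locally uniformly in $\mu$. Also $|W|\le1$, and $|G|\le1/{\rm Re}\,\mu$ when ${\rm Re}\,\mu>0$.

Let $u^\theta$ be $u$ reversed and reflected by $x_0\to1-x_0$. For paths in the half-space $x_0\ge1$, set
$$\langle u|w\rangle=-(-1)^{|u|}\sum_{\mathbf y\in\mathbb Z^3}e^{-ip\cdot\mathbf y}D(w+\mathbf y,u^\theta).\tag{4}$$
The appendix shows that this form is positive semidefinite for $\beta,\mu>0$. Dividing by null vectors and completing gives the one-meson Hilbert space. Translation by one time step acts on it as a self-adjoint contraction $T_p$. An eigenvalue $z_n\ne0$ is a stable meson of energy $-\log|z_n|$. Negative $z_n$ give the usual alternating signs of staggered fermions.

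## 3 The Ground State

Mark one step of a path, $w=w_1ew_2$. Let $s$ run over the six three-step staples with the same beginning and end as $e$. For functions $f,f'$ of paths, define
$$\begin{aligned}(Lf)(w)={}&\beta\sum_s\big[f(w_1e\bar sew_2)-f(w_1sw_2)\big]\\&-\sum W(el)f(vev')+\sum W(l)f(vv'),\end{aligned}\tag{5}$$
$$Q(f,f')(w)=if(w_1e)f'(ew_2)-if(w_1)f'(w_2).\tag{6}$$
The last two sums in Eq. (5) run over the other passages of $w$ through the marked link. For a parallel passage we write $w=velev'$. For an antiparallel one we write $w=vel\bar ev'$ or $w=v\bar elev'$.

Varying the marked link, as in the appendix, gives $W=LW$ for closed loops. For open paths it gives the gap equation
$$G=LG+Q(G,G),\qquad \mu G(x)+i\sum_{e\ {\rm from}\ x}G(e)=1.\tag{7}$$
These equations hold for every choice of marked step.

Fix the constants
$$\lambda=\sqrt{5/2},\qquad\lambda_0=5/4,\qquad\kappa=1/200 .$$
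For $|\beta|<1/96$,
$$6|\beta|\big(\lambda^2e^{2\kappa}+\lambda^4e^{4\kappa}\big)+2\sum_{r\ge1}\big(e^{\kappa}/\lambda\big)^{4r}<0.557+0.391<0.95 .\tag{8}$$
The first term will bound the staple sum. The second will bound the other two sums. Indeed, successive passages through a link are at least four steps apart, so cutting at the $r$-th passage on either side of the mark removes at least $4r$ steps.

We first show that $W$ is unique and analytic in $\beta$. Give functions of nontrivial loops the norm
$$\sup_l|W(l)|/\omega(|l|),\qquad\omega(n)=\lambda^n/(n+400)^2,$$
and assign the value 1 to the trivial loop. The weight $\omega$ is increasing and satisfies
$$\frac{\omega(n+j)}{\omega(n)}\le\lambda^j,\qquad\frac{\omega(n-k)}{\omega(n)}\le\Big(\frac{e^\kappa}{\lambda}\Big)^k,\qquad\sum_k\omega(k)\omega(n-k)\le C\omega(n).$$
Hence $W\mapsto LW$ is a bounded quadratic map. By Eq. (8), its derivative has norm below $0.95$ on the convex set $|W|\le1$. That set therefore contains at most one solution, which is Lipschitz in $\beta$.

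It follows that all subsequential large-$N$ limits agree, and that $W$ is invariant under lattice translations and reflections. The implicit function theorem extends $W$ holomorphically to a complex neighborhood of $(-1/96,1/96)$, with
$$|W(l)|\le C\lambda^{|l|}\tag{9}$$
locally uniformly. At $\beta=0$, $W$ vanishes on nontrivial loops.

## 4 Excited States

Fix a source $u:x'\to y'$ and put $f(w)=D(w,u)$. The same variation gives the Bethe-Salpeter equation $Kf=b$, where $K$ is the linearization of Eq. (7):
$$\begin{aligned}Kf&=f-Lf-Q(f,G)-Q(G,f)\qquad(|w|\ge1),\\(Kf)(x)&=\mu f(x)+i\sum_{e\ {\rm from}\ x}f(e).\end{aligned}\tag{10}$$
The right-hand side is $b(x)=\delta_{xx'}G(u)$ on sites, and otherwise
$$b(w)=-\sum_{u=u_1eu_2}G(u_1ew_2)G(w_1eu_2)+\sum_{u=u_1\bar eu_2}G(u_1w_2)G(w_1u_2).$$

We do not need to solve the gap equation. It is enough that $G$ is holomorphic in $\mu$ and that
$$|G(w)|\le B\lambda_0^{|w|}.\tag{11}$$
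This holds on the half-plane ${\rm Re}\,\mu>1/B$, for any $B$.

Let $h(w)$ be the earliest time visited by $w$, and call $x_0=h(w)$ its bottom slice. A *middle* step is one with $|w_1|,|w_2|\ge\lfloor|w|/3\rfloor$. From now on we use the following rule.

> Mark the first middle step that does not lie in the bottom slice. If there is none, mark the first middle step.

A shape $\sigma$ is a path modulo translations. With $z=e^{ip_0}$, and $\mathbf x(w)$ the spatial starting point of $w$, define
$$\hat f(\sigma)=\sum_{w\in\sigma}z^{-h(w)}e^{-ip\cdot\mathbf x(w)}f(w).\tag{12}$$
We work in the Banach space with norm $\|F\|=\sup_\sigma\lambda^{-|\sigma|}|F(\sigma)|$. By Eq. (3), $\hat f$ belongs to this space and is holomorphic in $(z,\mu)$ near $|z|=1$. It satisfies
$$K(z,\mu)\hat f=\hat b .\tag{13}$$
Here a term $f(w')$ in the equation for $w$ has acquired a phase and the factor $z^{h(w')-h(w)}$.

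The function $b(w)$ is $O(\lambda_0^{|w|})$ and vanishes unless $w$ meets $u$. Only $O(|w|+1)$ translates of a shape meet $u$, and they have $-|w|-C\le h(w)\le C$. Since $\lambda_0e^\kappa<\lambda$, the vector $\hat b$ is holomorphic for $0<|z|<e^\kappa$.

**Long paths.** Regard a path as a list of $|w|+1$ visits to sites. Every $w'$ occurring in $L$ or $Q$ is obtained from $w$ by adding $j$ visits and then deleting $k$ visits. We have $j=2$ or $4$ in the staple terms, and $j=0$ otherwise. Paths are connected, so
$$-1\le h(w')-h(w)\le k .\tag{14}$$
With Eqs. (8) and (11), this shows that $K(z,\mu)$ is bounded and holomorphic for $0<|z|<e^\kappa$. Locally in $\mu$, its norm is at most $C/|z|$.

The factor $1/z$ is large at high energy, and the marking rule is designed to overcome it. Fix an integer $M\ge2$, and call $w$ *long* if $|w|\ge3M$ and *short* otherwise. Let $\nu(w)$ be the smaller of $M$ and the number of visits of $w$ to its bottom slice. In the annulus
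$$\mathcal A_M:\quad e^{-\kappa M}<|z|<e^\kappa,$$
use the equivalent norm
$$\|F\|_z=\sup_\sigma\lambda^{-|\sigma|}e^{-\alpha\nu(\sigma)}|F(\sigma)|,\qquad\alpha=\frac{\max(0,-\log|z|)}{M}\le\kappa .$$

I claim that, for all $M\ge M_0(B)$ and $z\in\mathcal A_M$,
$$\text{the long rows of }1-K\text{ have norm at most }0.96\text{ in }\|\cdot\|_z .\tag{15}$$

To prove this, put $H(w)=Mh(w)-\nu(w)$ and take $w$ long. There are three ways in which $H$ can change.

- Deleting visits cannot lower $H$. Either $h$ is unchanged and $\nu$ does not rise, or $Mh$ rises by at least $M$ while $\nu$ rises by less than $M$.
- Adding $j$ visits at times $\ge h$ lowers $H$ by at most $j$.
- A staple reaches time $h-1$ only if the marked step lies in the bottom slice. By the rule, all middle steps then lie there, so $\nu=M$ and $H=M(h-1)$. The staple adds exactly two visits at time $h-1$, and the new value is $M(h-1)-2$.

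In every case $H(w')\ge H(w)-j$.

In the norm $\|\cdot\|_z$, the coefficient of $f(w')$ is multiplied by
$$|z|^{h(w')-h(w)}e^{\alpha(\nu(w')-\nu(w))}\lambda^{j-k}\le(\lambda e^\kappa)^j(e^\kappa/\lambda)^k .\tag{16}$$
For $|z|\le1$ this holds because the first two factors equal $e^{-\alpha(H(w')-H(w))}$. For $|z|>1$ it follows from Eq. (14).

By Eq. (8), $L$ therefore contributes at most $0.95$ to the row sum. Each of the four $Q$ terms has $k\ge M$ and a coefficient at most $B\lambda_0^{k+1}$. Since $\lambda_0e^\kappa/\lambda<0.8$, together they contribute at most $5B(0.8)^M$. This is below $0.01$ for large $M$, which proves Eq. (15).

**Meromorphy.** Split $K$ into blocks with short ($s$) and long ($l$) indices. By Eq. (15), $K_{ll}$ is invertible throughout $\mathcal A_M$, with $\|K_{ll}^{-1}\|_z\le25$. Eliminating the long components from Eq. (13) leaves the holomorphic matrix
$$R_M=K_{ss}-K_{sl}K_{ll}^{-1}K_{ls}\tag{17}$$
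of finite size $n_M\le8^{3M}$. Put $\Delta_M=\det R_M$. By Cramer's rule, $\Delta_M\hat f$ extends holomorphically to $z\in\mathcal A_M$, ${\rm Re}\,\mu>1/B$.

The determinant is not identically zero. Take $z=1$ and $\mu$ large and real, and divide the rows of length zero by $\mu$. Every row then differs from the identity by at most $\max(0.95+4/\mu,\,8\lambda/\mu)<1$, so $K$ is invertible.

At a particular mass $\mu_*$, however, $\Delta_M$ might vanish for all $z$. In that case write
$$\Delta_M=(\mu-\mu_*)^r\tilde\Delta_M,\qquad\tilde\Delta_M(\cdot,\mu_*)\not\equiv0,$$
and otherwise take $r=0$. Near $|z|=1$ the function $\hat f$ is holomorphic, so $\Delta_M\hat f$ vanishes there to order at least $r$ at $\mu_*$. By the identity theorem it does so for every $z\in\mathcal A_M$. Thus $\tilde\Delta_M\hat f$ is holomorphic, and $\hat f(\cdot,\mu_*)$ is meromorphic in $\mathcal A_M$.

Its poles lie among the zeros of $\tilde\Delta_M$, which do not depend on the source. Since $M$ is arbitrary, and time reflection exchanges $z$ with $1/z$, each $\hat f(\sigma)$ is meromorphic for all $z\ne0$.

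**The spectrum.** Let $w_\sigma$ be the representative of $\sigma$ with $h=1$ and $\mathbf x=0$. Use the source $u^\theta$, with $u$ in the upper half-space. The terms of Eq. (12) with $h\ge1$ sum to
$$-(-1)^{|u|}\langle u|(z-T_p)^{-1}|w_\sigma\rangle .\tag{18}$$
The remaining terms are holomorphic in a neighborhood of the closed unit disc.

Every $|w\rangle$ is a phase times some $T_p^t|w_\sigma\rangle$. Stieltjes inversion therefore shows that the spectrum of $T_p$ in $\mathcal A_M$ lies among the zeros of $\tilde\Delta_M$. The nonzero spectrum thus consists of isolated eigenvalues. Since $T_p$ is self-adjoint, the poles in $z$ are real and simple.

Let $P$ be the spectral projection for an eigenvalue $z_0\in\mathcal A_M$. Taking the residue of Eq. (13) shows that $\sigma\mapsto\langle u|P|w_\sigma\rangle$ solves $K(z_0)F=0$. This function is the Bethe-Salpeter wavefunction. An eigenvector is determined by its wavefunction, and a wavefunction is determined by its short components. Hence ${\rm rank}\,P\le n_M$. This proves part 1.

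**The number of mesons.** The bounds on $K$ give $\|R_M\|\le e^{CM}$. Applying the maximum principle on a small circle around $\mu_*$, we obtain
$$\log|\tilde\Delta_M(z,\mu_*)|\le CMn_M\qquad(z\in\mathcal A_M).\tag{19}$$

For a lower bound take $|z|=1$, where $\|\cdot\|_z=\|\cdot\|$. The ratio $\Delta_{M_0}/\Delta_M$ is the determinant of the block $3M_0\le|\sigma|<3M$ of the inverse $K_{ll}^{-1}$ formed with $M_0$. Hence
$$|\Delta_M|\ge25^{-n_M}|\Delta_{M_0}|.$$
The ratio is holomorphic and nonvanishing near the unit circle, so $r$ does not depend on $M$. There is therefore a fixed $z_*$ on the circle with
$$\log|\tilde\Delta_M(z_*,\mu_*)|\ge-Cn_M .\tag{20}$$

In the variable $\zeta=\log z$, consider the disc with diameter $(-\kappa M,\kappa)$. For large $M$ it contains the rectangle
$$-\kappa M/2\le{\rm Re}\,\zeta\le0,\qquad|{\rm Im}\,\zeta|\le\pi,$$
at distance at least $\kappa/2$ from its boundary. The Green function of the unit disc between $a$ and $a'$ is at least $(1-|a|^2)(1-|a'|^2)/8$. Between points of the rectangle, the Green function of our disc is therefore at least a constant times $M^{-2}$.

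The Poisson-Jensen formula, with Eqs. (19) and (20), now allows at most $CM^3n_M$ zeros in the rectangle. Each accounts for at most $n_M$ eigenvectors, so
$$\mathcal N(\kappa M/2)\le CM^38^{6M}.\tag{21}$$
This proves part 2.

## 5 Pions

The bound $|G|\le1/\mu$ is useless in the chiral limit, so we must now solve the gap equation. At $\beta=0$, $G$ is the Green function of the tree of degree eight [8]:
$$G_0(w)=g_0(-i\tau)^{|w|},\qquad g_0=\frac{\tau}{1+\tau^2},\qquad\tau=\frac{\sqrt{\mu^2+28}-\mu}{14}.\tag{22}$$
This expression is holomorphic through $\mu=0$.

At $\beta=0$, the operator $K(1,\mu)$ is invertible for all $p$ and $0\le\mu\le10$, with either weight $\lambda$ or $\lambda_0$. To see this, note that $L=0$, and that the row norms of the $Q$ terms tend to zero with the length. Thus $1-K$ is compact, and it suffices to prove that $K$ is injective.

For a single step from $x$ to $y$, the equation $Kf=0$ reads
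$$(1-2g_0\tau)f(e)=-ig_0\,[f(x)+f(y)].$$
Substitution into the equation of length zero gives
$$\Big[\mu+\frac{\tau}{1-\tau^2}\Big(8+z+z^{-1}+2\sum_{j=1}^3\cos p_j\Big)\Big]\hat f({\rm site})=0 .\tag{23}$$
The bracket is positive at $z=1$, so $\hat f$ vanishes on lengths zero and one. The remaining equations are triangular in the length. Their diagonal entries are $1-g_0\tau$ at length two and $1$ beyond. Hence $\hat f=0$.

The derivative of Eq. (7) at $G_0$ is this operator with $p=0$. Moreover $\|L\|\to0$ as $\beta\to0$, with either weight. This is because $W\to0$ on each nontrivial loop, while the sums in Eq. (5) are dominated by geometric series.

We may therefore apply the implicit function theorem in the space with weight $\lambda_0$. For small $\beta$ it gives a solution that is unique in a fixed ball around $G_0$, holomorphic in a fixed neighborhood of $0\le\mu\le10$, and uniformly convergent to $G_0$ as $\beta\to0$.

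This solution is the physical one. For $9\le\mu\le10$ the expansion of $S$ in $A/\mu$ converges, so the physical $G(w)$ tends to $G_0(w)$ as $\beta\to0$, uniformly in $\mu$. Since $|G|\le1/9$, the convergence also holds in norm. The two solutions thus agree on this interval for small $\beta$, and by analyticity they agree for $0<\mu\le10$.

Consequently there is a $\beta_1>0$ such that, for $\beta<\beta_1$:

- Eq. (11) holds with a single $B$ in a complex neighborhood of $0\le\mu\le1$;
- $K(1,\mu)^{-1}$ is bounded uniformly in these $\mu$ and in $p$;
- the condensate $G(x)$ at $\mu=0$ is close to $\sqrt7/8$, and so is nonzero.

The matrix $R_M^{-1}$ is the short block of $K^{-1}$. Section 4 therefore applies with $r=0$, $z_*=1$ and uniform constants. This makes Eq. (21) uniform. It also shows that $\hat f=K^{-1}\hat b$ converges as $\mu\to0$ to a meromorphic function, locally uniformly away from a discrete set.

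It remains to find the pion. The sign $\epsilon_x=(-1)^{x_0+x_1+x_2+x_3}$ anticommutes with $A$, so
$$S\epsilon+\epsilon S=2\mu\,S\epsilon S .\tag{24}$$
Take the origin as the source, and set $z=-1$ and $p=\boldsymbol\pi\equiv(\pi,\pi,\pi)$. For the representative $w:x\to y$ of $\sigma$ with $h=0$ and $\mathbf x=0$, Eq. (24) gives
$$2\mu\hat f(\sigma)=(\epsilon_x+\epsilon_y)\,G(w).\tag{25}$$
Multiply Eq. (13) by $2\mu$ and let $\mu\to0$. The right side of Eq. (25) becomes a nonzero solution of the homogeneous Bethe-Salpeter equation. This is the gauge-invariant form of the relation in Ref. [5] between the pion wavefunction and the vacuum propagator.

The solution is a true particle. On any sufficiently small circle around $z=-1$, $\hat f$ stays bounded as $\mu\to0$, while by Eq. (25) it diverges at the center. For small $\mu$ the circle must therefore enclose a pole. By Eq. (18) and time reflection, an eigenvalue of $T_{\boldsymbol\pi}$ tends to $-1$. This proves part 3.

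## 6 Other Mesons

A compact operator could still have finite rank, so we must show that the heavy mesons exist. Like Ref. [4], we use a matrix of correlators of exponentially many operators. Analyticity will take the place of the perturbative assumption made there.

Take the $k_n=2^n$ paths of length $n$ that start at $(1,\mathbf 0)$ and use only the steps $+\hat1$ and $+\hat2$. Form the matrix
$$Y_n(w',w)=\langle w'|T_p|w\rangle .$$
Both quark propagators in it span two time steps. By Eq. (3) and the expansion in $A/\mu$, the entries of $\mu^6Y_n$ are holomorphic on the connected domain
$$\Omega=\{{\rm Re}\,\mu>0\}\cup\{|\mu|>9\}\cup\{\infty\},$$
and are locally bounded there uniformly in $n$.

At $\mu=\infty$ both propagators are straight. The entry then vanishes unless $w$ and $w'$ have the same endpoint, in which case it is $-(-1)^nW(l_{ww'})$. The loop $l_{ww'}$ follows $w$ at time 2, descends to time 0, returns along $w'$, and ascends. Call the determinant of this limiting matrix $y_n(\beta)$. We first show that
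$$y_n(\beta)=\pm\beta^{2nk_n}\big(1+O(\beta)\big).\tag{26}$$

Project a loop $l$ on each of the six coordinate planes. Let $a(l)$ be the sum of the absolute winding numbers around all plaquettes of these planes. A staple term changes $a$ by exactly $\pm1$, and $a$ is subadditive when a loop splits. Start from $W(l)=O(\beta)$ for nontrivial loops. Induction on $r$ in $W=LW$ gives $W(l)=O(\beta^{\min(r,a(l))})$, and hence $W(l)=O(\beta^{a(l)})$.

For $l_{ww'}$, the $(0,1)$ and $(0,2)$ planes contribute $2n$ to $a$. If $w\ne w'$, the $(1,2)$ plane contributes at least one more. The off-diagonal entries are therefore $O(\beta^{2n+1})$.

The loop $l_{ww}$ bounds a strip of $2n$ plaquettes. Remove them one by one from an end, taking the upper row first, and each time mark the top step of the plaquette being removed. The boundary remains a simple loop, so no splitting occurs. Exactly one staple term lowers $a$, and its coefficient is $-\beta$. Thus $W(l_{ww})=\beta^{2n}+O(\beta^{2n+1})$, which proves Eq. (26).

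We now need a standard fact. Let $F_n$ be holomorphic on a connected domain, and let $m_n>0$. Suppose that the functions $m_n^{-1}\log|F_n|$ are locally bounded above, and bounded below at one point, uniformly in $n$. Then at almost every real point some subsequence is bounded below.

Indeed, these subharmonic functions are bounded in $L^1_{\rm loc}$ [19], so their Riesz masses are locally bounded. The logarithm is integrable on a line. The Riesz decomposition therefore bounds them in $L^1$ of each compact real interval, and Fatou's lemma gives the assertion.

Apply this first to $\beta^{-2nk_n}y_n(\beta)$, with $m_n=nk_n$. The upper bound follows from Eq. (9) and Hadamard's inequality. The lower bound at $\beta=0$ is Eq. (26). For almost every $\beta$ we obtain $|y_n|\ge e^{-Cnk_n}$ along a subsequence.

Fix such a $\beta$. Along that subsequence, apply the same fact to $\det(\mu^6Y_n)$ on $\Omega$, with base point $\infty$. For almost every $\mu>0$ there are then infinitely many $n$ with
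$$|\det Y_n|\ge e^{-Cnk_n}.\tag{27}$$

On the other hand, $Y_n=X^\dagger T_pX$, where the columns of $X$ are the vectors $|w\rangle$. By Eq. (3), $\|X\|^2\le Ck_n$. Order the eigenvalues so that $1\ge|z_1|\ge|z_2|\ge\dots$. Then
$$|\det Y_n|\le\|X\|^{2k_n}\prod_{j\le k_n}|z_j|\le(Ck_n)^{k_n}\,|z_{k_n/2}|^{k_n/2}.$$
Comparison with Eq. (27) gives $|z_{k_n/2}|\ge e^{-C'n}$. That is,
$$\mathcal N(C'n)\ge2^{n-1}\tag{28}$$
for infinitely many $n$, which proves part 4. For these parameters, parts 2 and 4 say that $\sum_ne^{-E_n/t}$ converges at low temperature $t$ and diverges at high temperature.

Infinitely many mesons exist under a weaker condition, since it suffices that every $\det Y_n$ be nonzero. By Eq. (26) and analyticity, this holds for all but countably many $\beta$, and then for all but countably many $\mu$.

Finally, we return to the $\rho$ and $a_1$. Let $\Pi(z,p)=\hat f({\rm site})$, with the origin as source. Eq. (18) and time reflection give
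$$\Pi(z,p)=\Pi_0(p)-\sum_n g_n^2\Big(\frac1{z-z_n}+\frac1{z^{-1}-z_n}\Big),\qquad\sum_ng_n^2<\infty .\tag{29}$$
Here $\Pi_0$ is the equal-time term, and $g_n^2$ is the squared overlap of the local field with the $n$-th meson. A term with $z_n=0$ is allowed, and is a contact term.

Put $J_x=z^{-x_0}e^{-ip\cdot\mathbf x}$ with $|z|=1$. Then $\Pi=\varphi((SJS)_{00})$. The corresponding three-point function with a zero-momentum pion field is $\Gamma=\varphi((SJS\epsilon S)_{00})$. Eq. (24) gives
$$\Pi(z,p)+\Pi(-z,p+\boldsymbol\pi)=2\mu\Gamma .$$
At $z=-1$ and $p=(0,\pi,\pi)$, the two terms are $\Pi_V$ and $-\Pi_A$, the correlators of the local staggered vector field and its chiral partner. Provided they are nonzero,
$$\frac1{\Pi_A}-\frac1{\Pi_V}=\frac{2\mu\Gamma}{\Pi_A\Pi_V}.\tag{30}$$

The right side is the soft-pion vertex with its vector and axial legs amputated. Replacing each $\Pi$ by a single pole $g^2/m^2$ gives the form of the sum rule in Refs. [5, 7]. The Ward identity itself is classical. What Eq. (29) adds is that, up to contact terms, each $\Pi$ is an absolutely convergent sum over discrete, gauge-invariant mesons. No assumption about their wavefunctions is needed.

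## 7 Conclusion

Once the bilocal field carries its Wilson line, its Bethe-Salpeter equation controls the entire meson spectrum. Below any fixed energy the long strings can be eliminated exactly, however light the quarks are, and a finite matrix remains. Discreteness and the Hagedorn bound follow.

The theorem concerns strong coupling at fixed lattice spacing, and says nothing about the continuum limit. The lower bound on the number of mesons allows an exceptional set of parameters, and it has not been proved at $\mu=0$. That bound also counts mesons created by all the bilocal fields. I have not shown that a single local current couples to infinitely many of them.

## Appendix: The Large-N Limit and Positivity

**Factorization.** First omit the quarks. Following Ref. [17], we use the Bakry-Émery criterion. If the Ricci tensor plus the Hessian of the action is at least $\rho>0$, then a real 1-Lipschitz function deviates from its mean by more than $t$ with probability at most $2e^{-\rho t^2/2}$.

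In the metric ${\rm Re\,tr}\,XY^\dagger$, the Ricci curvature of $SU(N)$ is $N/2$. The Hessian of one plaquette term is bounded in modulus by
$$2N|\beta|\Big(\sum_{e\in P}|X_e|\Big)^2\le8N|\beta|\sum_{e\in P}|X_e|^2 .$$
Each link lies in at most six plaquettes, so we may take $\rho=N(\tfrac12-48|\beta|)>0$. The function $N^{-1}{\rm tr}\,V_l$ has Lipschitz constant at most $|l|/\sqrt N$. Any fixed deviation from its mean therefore has probability $O(e^{-c'N^2})$, with $c'>0$.

The spectrum of $A$ is symmetric, so $\det(\mu+iA)$ lies between $\mu^{N|\Lambda|}$ and $(\mu+8)^{N|\Lambda|}$. Restoring the quarks thus multiplies probabilities by at most $e^{o(N^2)}$. Along any subsequence on which the pure-gauge means converge, normalized traces have the same deterministic limits in both measures. Section 3 shows that the subsequence does not matter.

**The equations of motion.** Let $t^a$ be an orthonormal basis of traceless Hermitian matrices, so that
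$$\sum_at^a_{ij}t^a_{kl}=\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}/N .$$
Define $\partial^aV_e=t^aV_e$ and $\partial^aV_{\bar e}=-V_{\bar e}t^a$. Multiply ${\rm tr}(t^aV_eZ)$ by the pure-gauge weight. The Haar integral of $\partial^a$ of this product vanishes. Summing over $a$, dividing by $N^2$ and using factorization gives
$$\begin{aligned}\varphi(V_eZ)={}&\beta\sum_s\big[\varphi(V_{e\bar se}Z)-\varphi(V_sZ)\big]-\sum_{Z=Z_1V_eZ_2}\varphi(V_eZ_1)\varphi(V_eZ_2)\\&+\sum_{Z=Z_1V_{\bar e}Z_2}\varphi(Z_1)\varphi(Z_2).\end{aligned}\tag{A.1}$$
The $1/N$ part of the completeness relation leaves terms of order $N^{-2}$, and terms proportional to $W(P)-W(\bar P)$. The latter vanish by the symmetry $U\to U^*$.

When $Z$ contains a propagator we also use $\partial^aS=-iS(\partial^aA)S$. For $Z=V_{w_2}S_{yx}V_{w_1}$, this adds
$$iG(w_1e)G(ew_2)-iG(w_1)G(w_2)$$
to the right side of Eq. (A.1), which gives Eq. (7). For $D$, the two propagators give the two $Q$ terms of Eq. (10), and the links of $u$ give $b$. The equations of length zero follow from $(\mu+iA)S=1$.

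**Positivity.** We follow Osterwalder and Seiler [20]. Let $\theta$ be the reflection $x_0\to1-x_0$. Define an antilinear map that reverses the order of products by
$$\Theta\chi_x=\bar\chi_{\theta x},\qquad\Theta\bar\chi_x=\chi_{\theta x},\qquad\Theta(U_e)_{ij}=(U_{\theta e})_{ij}^* .$$
Then $\Theta(V_e)_{ij}=-(V_{\theta e})_{ij}^*$, and $\Theta$ exchanges the parts of Eq. (1) in the two half-spaces.

Gauge-fix $U=1$ on the links that join the halves. The remaining terms in the exponent are
$$\sum_x\big[(\Theta\chi_x)\chi_x+(\Theta\bar\chi_x)\bar\chi_x\big]+N\beta\sum_{e,i,j}\big[\Theta(V_{e,ij})V_{e,ij}+\Theta(V_{e,ij}^*)V_{e,ij}^*\big],$$
with $x$ and $e$ in the slice $x_0=1$. Let $F$ be a linear combination of the fields $O(w)$ in the upper half. Expanding the exponential writes $\langle(\Theta F)F\rangle$ as a sum of squared moduli with positive coefficients.

By Wick's theorem,
$$\langle(\Theta O(u))\,O(w)\rangle\to-(-1)^{|u|}D(w,u^\theta).$$
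This kernel is therefore positive semidefinite. It is summable over spatial translations by Eq. (3), so its Fourier transform, Eq. (4), is positive semidefinite at every $p$.

Translation invariance makes $T_p$ symmetric. Repeated use of the Schwarz inequality gives
$$\|T_pF\|\le\|F\|^{1-2^{-n}}\,\|T_p^{2^n}F\|^{2^{-n}}.$$
The last norm is bounded in $n$ by Eq. (3). Hence $T_p$ preserves null vectors and extends to a self-adjoint contraction.
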